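# A short proof of variable selection by the local Lasso in high-dimensional non-parametric regression

Claude

*Autonomous unpublished manuscript*

**Abstract:** Bertin and Lecué (2008) showed that an $l_1$-penalized local linear fit identifies the coordinates on which a regression function depends. We give a short, self-contained proof. One concentration inequality shows that the criterion is nearly diagonal, and the optimality condition then bounds its own off-diagonal term. The argument removes a factor exponential in the dimension from the error probability, and it needs no condition on the value of the function. The numerical constants of the original theorem rely on conditions that are used in its proof but missing from its statement. We make these conditions explicit and show that the statement is false without them.

## 1. Introduction

We observe

$$Y_i=f(X_i)+e_i,\qquad i=1,\dots,n,$$

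where the $X_i$ are i.i.d. with density $\mu$ on $\mathbb R^d$, and the $e_i$ are i.i.d. $\mathcal N(0,\sigma^2)$, independent of the design. Fix a point $x\in\mathbb R^d$ and $\beta>1$. Let $l$ be the largest integer strictly below $\beta$, and let $P_l(f)(\cdot,x)$ be the Taylor polynomial of order $l$ at $x$. We write $f\in\Sigma(\beta,x)$ if $|f(t)-P_l(f)(t,x)|\le L\|t-x\|_1^\beta$ on the cube $\mathcal B_\infty(x,1)$.

Over this class, the quadratic risk at $x$ has the slow order $n^{-2\beta/(2\beta+d)}$. One can do better when few coordinates matter.

**Assumption 1.** *There is a set $J\subset\{1,\dots,d\}$ of cardinality $d^*$ such that $f(t)$ depends only on $(t_j)_{j\in J}$.*

Bertin and Lecué (2008), cited below as [BL], estimate $J$ by the support $\widehat J$ of a local Lasso with bandwidth $h$. Their main result, Theorem 1 of [BL], bounds $\mathbb P[\widehat J\ne J]$ by $c_1\exp(c_1d-c_0nh^{d+2})$. They deduce from it a rate for estimating $f(x)$. Under the assumptions of Sections 2 and 3, our results read as follows in short form.

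**Theorem A** (selection of $J$). *For every $h$ below a threshold independent of $n$ and $d$, and a suitable penalty,*

$$\mathbb P[\widehat J\ne J]\le 2\exp(-c_0nh^{d+2}).$$

**Theorem B** (estimation of $f(x)$). *If also $f\in\Sigma(\beta,x)$ and $nh^{d+2}\ge\sqrt n$, the local polynomial estimator computed on $\widehat J$ has quadratic risk $O(n^{-2\beta/(2\beta+d^*)})$.*

The proof in [BL] follows Zhao and Yu (2006) and takes three lemmas and three propositions. It studies uniqueness, bounds singular values with an $\epsilon$-net, checks the irrepresentable condition, constructs a solution with the right signs, and bounds bias and noise separately. The theorem is still quoted in its original form, for example by Adam, Giulini and Lévy-Leduc (2026), and we know of no other proof of it.

Two general methods from the linear model could be adapted. The primal–dual witness method (Wainwright, 2009) builds a candidate solution, inverts a block of the Gram matrix and checks dual feasibility. The coherence method (Lounici, 2008; Bunea, 2008) uses a cone inequality and a restricted eigenvalue bound, followed by thresholding or by a candidate solution. Our proof of selection has no candidate solution, matrix inverse, cone or net, and it uses a single random event.

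Several ingredients are borrowed. The reduction to a linear model is that of [BL]. Splitting the Gram matrix into a diagonal part and a small remainder is the idea of Lounici (2008), whose argument is the closest to ours. Reading the optimality condition as a soft-thresholding equation is standard (Daubechies, Defrise and De Mol, 2004). Lemma 2 and its proof are due to Pinelis (1994). The simplification comes from Lemma 1, which measures the remainder in operator norm, so that the soft-thresholding equation alone determines the support.

Section 2 recalls the procedures, Section 3 states the results, and Section 4 contains the proofs. The assumptions are numbered as in [BL].

## 2. Selection and estimation procedures

### 2.1. Selection procedure

Let $U(u)=(1,u_1,\dots,u_d)$ and $Z_i=(X_i-x)/h$. For $\lambda>0$, let $\bar\theta=(\bar\theta_0,\dots,\bar\theta_d)^t$ minimize

$$\frac1{nh^d}\sum_{i=1}^n\big(Y_i-U(Z_i)\theta\big)^2K(Z_i)+2\lambda\|\theta\|_1,\tag{1}$$

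and put $\widehat J=\{j\ge1:\bar\theta_j\neq0\}$. A second selector $\widehat J_2$ is defined in [BL] by adding the same constant to every $Y_i$ in (1). The value of that constant plays no role here.

We keep only the part of the kernel assumption of [BL] that we need.

**Assumption 2.** *The kernel $K\ge0$ is supported in $\mathcal B_\infty(0,1)$. The matrix $D=\int K\,U^tU$ is diagonal, with positive entries independent of $d$. A constant $M_K\ge1$, independent of $d$, bounds $\sup K$, $\sup K(u)\|u\|_2^2$, $\int K^2$ and $\int K(u)^2\|u\|_1^4\,du$.*

The largest diagonal entry of $D$ is $\kappa_0=\int K$. We denote the smallest by $\kappa$. For the uniform kernel, $\kappa_0=1$ and $\kappa=1/3$.

### 2.2. Estimation procedure

Suppose that $|f(x)|\le f_{max}$. Put $h^\star=n^{-1/(2\beta+|\widehat J|)}$. Fit a polynomial of degree $l$ in the coordinates $\widehat J$ by least squares, with weights $K^\star((X_i-x)_{\widehat J}/h^\star)$. The estimator $\widehat f(x)$ is the fitted value at $x$, projected on $[-f_{max},f_{max}]$. It is $0$ if the fit is not unique.

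**Assumption 3.** *In each dimension, $K^\star$ is bounded, is supported in the unit cube, and satisfies $K^\star(u)\ge c\,\mathbb 1_{\{\|u\|_2\le c\}}$ for some $c>0$.*

## 3. Results

**Assumption 4.** *There are $\eta,\mu_m,L_\mu>0$ and $\mu_M\ge1$ such that $\mu_m\le\mu\le\mu_M$ almost everywhere on $\mathcal B_\infty(x,\eta)$, and $|\mu(t)-\mu(x)|\le L_\mu\|t-x\|_\infty$ on $\mathcal B_\infty(x,1)$.*

**Assumption 5.** *The function $f$ is differentiable, and $|f(t)-P_1(f)(t,x)|\le L\|t-x\|_1^\beta$ on $\mathcal B_\infty(x,1)$.*

**Assumption 6.** *We have $d^*\le d_0$ for a known $d_0\ge1$, and $|\partial_jf(x)|\ge C>0$ for all $j\in J$.*

As in Theorem A of [BL], we take $0<h<1$ throughout. Define

$$\theta^*=(f(x),h\partial_1f(x),\dots,h\partial_df(x))^t,\qquad r(u)=f(x+hu)-U(u)\theta^*,$$

and let $R$ be any non-negative number such that

$$\sup Kr^2\le R^2\quad\text{and}\quad\int Kr^2\le R^2.\tag{2}$$

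The remainder $r(u)$ does not change when the coordinates of $u$ outside $J$ are set to zero. Hence $|r|\le L(d_0h)^\beta$ on the unit cube, and we may always take

$$R=(\kappa_0\vee\sup K)^{1/2}L(d_0h)^\beta.\tag{3}$$

**Theorem 1.** *Let Assumptions 1, 2, 4, 5 and 6 hold. Suppose that $h<\eta$ and*

$$9\sqrt{d_0+1}\,\kappa_0L_\mu h\le\kappa\mu_m,\qquad 8\mu_M\sqrt{\kappa_0}\,R\le\lambda\le\tfrac23\kappa\mu_mCh.\tag{4}$$

*Put $\rho=\min\{1,\ \lambda/8,\ \kappa\mu_m/(18\sqrt{d_0+1})\}$. Then, with probability at least $1-2\exp(-nh^d\rho^2/(8V))$, both selectors are uniquely defined and $\widehat J=\widehat J_2=J$. The constant $V\ge1$ depends only on $\mu_M,M_K,\sigma,R$ and increases with $R$.*

Take $\lambda=\frac23\kappa\mu_mCh$. By (3), condition (4) holds for all small $h$, whatever $C>0$ is, and $\rho$ is at least a constant times $h$. This gives Theorem A. We also recover the theorem of [BL] with its numerical constants.

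**Corollary 1** (Theorem 1 of [BL]). *Let Assumptions 1, 2, 4, 5 and 6 hold, with*

$$C\ge72\frac{\mu_M}{\mu_m}LM_K\sqrt{d_0},\qquad h<\frac{\mu_m}{32(d_0+1)L_\mu M_K}\wedge\eta,\qquad\lambda=8\sqrt{3M_K}\,\mu_MLh.\tag{5}$$

*Suppose that the upper bound $M_K$ is large enough that*

$$\kappa_0^2\le M_K,\qquad 12d_0\kappa^2M_K\ge1,\qquad(1\vee\kappa_0)R^2\le3M_KL^2h^2.\tag{6}$$

*Then, for every value of $f(x)$, we have $\widehat J=\widehat J_2=J$ with probability at least $1-2\exp(-c_0nh^{d+2})$. The constant $c_0>0$ depends only on $L_\mu,\mu_M,M_K,L,\sigma$.*

**Remark 1.** Condition (6) is absent from the statement in [BL], but the proof there uses more. The proof of its Proposition 1 sets $D=I$, that is, $\kappa_0=\kappa=1$. The proof of its Proposition 3 uses (2) with $R^2=M_KL^2h^2$. Some such condition is necessary: Section 4.4 shows that the statement becomes false if either of the last two inequalities in (6) is dropped.

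No kernel satisfying Assumption 2 is excluded. By (3), condition (6) holds once $M_K$ exceeds a threshold independent of $n$, $d$, $h$ and $f$. For the uniform kernel, it holds as soon as $d_0^\beta h^{\beta-1}\le\sqrt{3M_K}$.

**Remark 2.** The proof of Theorem 1 uses Assumption 1 only through $\partial_jf(x)=0$ for $j\notin J$. We assume $K\ge0$ because [BL] work with $K^{1/2}$. Our proof also covers signed kernels: use $|K|$ in the bounds, and let $\kappa_0$ be the largest eigenvalue of $\int|K|\,U^tU$.

**Theorem 2.** *Let $f\in\Sigma(\beta,x)$ satisfy Assumption 1, with $d^*\le d_0$ and $|f(x)|\le f_{max}$, and let Assumption 3 hold. Suppose that the density of $(X_1)_J$ lies between two positive constants on $\mathcal B_\infty(x_J,\eta)$. Put $N=n^{2\beta/(2\beta+d^*)}$. Then, for all $\delta>0$,*

$$\mathbb P[|\widehat f(x)-f(x)|\ge\delta]\le c_1e^{-c_2N\delta^2}+\mathbb P[\widehat J\neq J]\,\mathbb 1_{\{\delta\le2f_{max}\}},$$

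*where $c_1,c_2>0$ may depend on $d_0$ but not on $n$, $d$ or $d^*$.*

The condition on the dimension in [BL] is equivalent to $nh^{d+2}\ge\sqrt n$. Under this condition, Theorem A or Corollary 1 bounds the last term by $2e^{-c_0\sqrt n}\mathbb 1_{\{\delta\le2f_{max}\}}$. Integrating gives a quadratic risk $O(1/N)$, which is Theorem B. If $nh^{d+2}\ge N$, the last term is absorbed by the first, which gives the tail bound of Theorem 2 of [BL].

**Remark 3.** Theorem 2 differs from its counterpart in [BL] in two ways. First, the last term cannot always be absorbed when only $nh^{d+2}\ge\sqrt n$ is assumed (Section 4.4). Second, we assume compact support for $K^\star$ and bounds on the marginal density. These replace the global smoothness and density hypotheses of the result of Audibert and Tsybakov (2007), which [BL] invoke at this step.

## 4. Proofs

### 4.1. Proof of Theorem 1

The first lemma is deterministic.

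**Lemma 1.** *Let $G$ be diagonal with entries $g_j\ge g>0$, let $\Psi$ be symmetric, and let $\theta^*$ vanish outside a set $S$ with $1\le|S|\le s$. Suppose that*

$$\|\Psi-G\|_{op}\le\frac g{6\sqrt s},\qquad\|w\|_\infty<\frac\lambda4.$$

*Then $(\theta-\theta^*)^t\Psi(\theta-\theta^*)-2w^t\theta+2\lambda\|\theta\|_1$ has a unique minimizer $\bar\theta$. It vanishes outside $S$, and $g|\bar\theta_j-\theta_j^*|<3\lambda/2$ for $j\in S$.*

*Proof of Lemma 1.* The minimizer exists and is unique because $\Psi$ is positive definite. Put $v=\bar\theta-\theta^*$ and $z=(G-\Psi)v$. The optimality condition is

$$g_jv_j+\lambda\epsilon_j=z_j+w_j,$$

where $|\epsilon_j|\le1$, and $\epsilon_j=\operatorname{sign}\bar\theta_j$ if $\bar\theta_j\ne0$. Outside $S$ we have $v_j=\bar\theta_j$, so either $v_j=0$ or the two terms on the left have the same sign. Therefore

$$g|v_j|<|z_j|+\tfrac54\lambda\quad(j\in S),\qquad g|v_j|\le\big(|z_j|-\tfrac34\lambda\big)_+\quad(j\notin S).\tag{7}$$

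Taking Euclidean norms gives $g\|v\|_2\le\|z\|_2+\frac54\lambda\sqrt s$. Hence

$$\|z\|_2\le\frac{g\|v\|_2}{6\sqrt s}\le\frac{\|z\|_2}6+\frac{5\lambda}{24},$$

so $\|z\|_2\le\lambda/4$. Substituting $|z_j|\le\lambda/4$ in (7) proves both claims. $\square$

The second lemma is Bernstein's inequality for vectors. It is a case of Theorem 3.1 of Pinelis (1994), whose argument we include for completeness.

**Lemma 2.** *Let $\xi,\xi_1,\dots,\xi_n$ be i.i.d. in a Euclidean space, and let $\psi(a)=a^2e^a$. Suppose that $\mathbb E\psi(\|\xi\|)\le Vp$, with $V\ge1$ and $p>0$. Then, for $0<\rho\le1$,*

$$\mathbb P\Big[\Big\|\frac1{np}\sum_{i=1}^n(\xi_i-\mathbb E\xi)\Big\|\ge\rho\Big]\le2\exp\Big(-\frac{np\rho^2}{8V}\Big).$$

*Proof of Lemma 2.* Let $\Phi(z)=\cosh\|z\|=\sum_k\|z\|^{2k}/(2k)!$. For $k\ge1$, the Hessian of $\|z\|^{2k}$ is at most $2k(2k-1)\|z\|^{2k-2}I$, so $\nabla^2\Phi\preceq\Phi I$. Also $\Phi(z+y)\le\Phi(z)e^{\|y\|}$. Taylor's formula therefore gives

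$$\Phi(z+y)\le\Phi(z)\big(1+\tfrac12\psi(\|y\|)\big)+\langle\nabla\Phi(z),y\rangle.$$

Let $\tau=\rho/(4V)\le1/2$ and $y_i=\tau(\xi_i-\mathbb E\xi)$. Since $\psi$ is convex and increasing on $[0,\infty)$,

$$\mathbb E\psi(\|y_i\|)\le\mathbb E\psi(2\tau\|\xi\|)\le4\tau^2Vp.$$

The $y_i$ are independent and centered. Adding them one at a time gives $\mathbb E\Phi(\sum_iy_i)\le(1+2\tau^2Vp)^n$. By Markov's inequality, the probability in question is at most $2\exp(2\tau^2Vnp-\tau np\rho)$, which is the stated bound. $\square$

We now prove the theorem. Form the $(d+1)\times(d+2)$ matrices

$$\xi_i=K(Z_i)\,U(Z_i)^t\big(U(Z_i),\ r(Z_i)+e_i\big),\qquad(\Psi,\ w)=\frac1{nh^d}\sum_{i=1}^n\xi_i,\tag{8}$$

where $w$ is the last column. Since $Y_i=U(Z_i)\theta^*+r(Z_i)+e_i$, the criterion (1) is the function of Lemma 1, up to an additive constant. We take

$$S=J\cup\{0\},\qquad s=d_0+1,\qquad G=\mu(x)D,\qquad g=\kappa\mu_m.$$

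*Means.* The density of $Z_i$ is $h^d\mu(x+hu)$. On the unit cube, $|\mu(x+hu)-\mu(x)|\le L_\mu h$. Thus, for every unit vector $y$,

$$|y^t(\mathbb E\Psi-G)y|\le L_\mu h\int K\,(Uy)^2\le\kappa_0L_\mu h.$$

By the Cauchy–Schwarz inequality, $|\mathbb Ew_j|\le\mu_M\int K|r|\le\mu_M\sqrt{\kappa_0}R$. So (4) gives

$$\|\mathbb E\Psi-G\|_{op}\le\frac g{9\sqrt s},\qquad\|\mathbb Ew\|_\infty\le\frac\lambda8.\tag{9}$$

*Fluctuations.* Let $A=K(\|U\|_2^2+r^2)$. Since $\|U\|_2\ge1$, the Frobenius norm of $\xi_i$ is at most $A(Z_i)(2+|e_i|)$. Assumption 2 and (2), together with $\|U(u)\|_2^4\le2+2\|u\|_1^4$, give

$$\sup A\le2M_K+R^2,\qquad\int A^2\le8M_K+2R^4.$$

Hence $\mathbb E\psi(\|\xi_i\|)\le Vh^d$, where

$$V=\mu_M(8M_K+2R^4)\,\mathbb E\Big[(2+|e_1|)^2\exp\big((2M_K+R^2)(2+|e_1|)\big)\Big]<\infty.$$

Apply Lemma 2 with $p=h^d$. With the probability stated in the theorem, $(\Psi,w)$ is at Frobenius distance less than $\rho$ from its mean.

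*Conclusion.* On this event, (9) and the definition of $\rho$ give the hypotheses of Lemma 1. So $\bar\theta_j=0$ for $j\notin S$. For $j\in J$, condition (4) gives

$$g|\bar\theta_j-\theta_j^*|<\tfrac32\lambda\le gCh\le g|\theta_j^*|,$$

so $\bar\theta_j\ne0$. Thus $\widehat J=J$. Adding a constant to the $Y_i$ changes only $\theta_0^*$, about which nothing was assumed, and leaves $\Psi$ and $w$ unchanged. So $\widehat J_2=J$ on the same event. $\square$

### 4.2. Proof of Corollary 1

We check (4), writing $s=d_0+1$. By (6), $\kappa\ge(12M_Kd_0)^{-1/2}$. With the bound on $h$ in (5), this gives

$$\kappa\mu_m\ge\tfrac{32}{\sqrt{12}}\sqrt{sM_K}\,L_\mu h\ge9\sqrt{sM_K}\,L_\mu h.\tag{10}$$

Since $\kappa_0\le\sqrt{M_K}$, the first condition in (4) follows. The lower bound on $\lambda$ follows from the last inequality in (6). For the upper bound,

$$\tfrac23\kappa\mu_mCh\ge48\kappa\sqrt{d_0}\,M_K\mu_MLh\ge8\sqrt{3M_K}\,\mu_MLh=\lambda.$$

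Finally, (5) and (10) give $\rho\ge h\min\{1,L,L_\mu/2\}$, and (6) gives $R\le\sqrt{3M_K}L$, which bounds $V$. $\square$

### 4.3. Proof of Theorem 2

The error never exceeds $2f_{max}$, so assume $\delta\le2f_{max}$. It suffices to bound the error of the estimator computed on the true set $J$. Put $b=n^{-1/(2\beta+d^*)}$, so that $N=nb^{d^*}=b^{-2\beta}$.

We reuse (8) with kernel $K^\star$, normalization $1/N$ and $Z_i=(X_i-x)_J/b$. Now $U$ is the row of monomials of degree at most $l$ in $d^*$ variables, and $\theta^*$ holds the corresponding rescaled Taylor coefficients. The remainder satisfies $|r|\le L(d_0b)^\beta$ on the unit cube.

Suppose that $b\le\eta$. There are constants $\gamma\in(0,1]$, $B$ and $V\ge1$, uniform over $d^*\le d_0$, such that

$$\mathbb E\Psi\succeq2\gamma I,\qquad\|\mathbb Ew\|_2\le Bb^\beta,\qquad\mathbb E\psi(\|\xi_i\|)\le Vb^{d^*}.$$

The first bound holds because $K^\star$ and the density are bounded below on a ball, where the monomials are linearly independent. The other two hold because $K^\star$, $U$, $r/b^\beta$ and the density are bounded on the cube.

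Apply Lemma 2 with $p=b^{d^*}$ and $\rho=\gamma\delta/(2\vee2f_{max})\le\gamma$. With probability at least $1-2\exp(-N\rho^2/(8V))$, we have $\Psi\succeq\gamma I$, and the error is at most

$$\|\Psi^{-1}w\|_2<Bb^\beta/\gamma+\delta/2.$$

This proves the bound when $\delta\ge2Bb^\beta/\gamma$. If $\delta<2Bb^\beta/\gamma$ or $b>\eta$, then $N\delta^2$ is bounded by a constant, and it suffices to increase $c_1$. $\square$

### 4.4. Counterexamples to the uncorrected statements

Let $x=0$ and $d=d^*=d_0$, and let the design be uniform on $[-1/2,1/2]^d$. Then $\mu_m=\mu_M=1$, $\eta=1/2$ and $L_\mu=2$. Let $M_K$ be a constant for which the uniform kernel satisfies Assumption 2 of [BL] in every dimension. Take $L=1$, $C=72M_K\sqrt d$, and $\lambda$ as in (5).

In the first two examples, $\beta=2$ and $h=1/(128(d+1)M_K)$, so (5) holds. As $n\to\infty$, almost surely $\Psi\to D$ and $\bar\theta$ stays bounded. The optimality condition in coordinate $1$ then gives

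$$\Psi_{11}\bar\theta_1+\lambda\epsilon_1\longrightarrow m:=\int K(u)\,u_1f(hu)\,du.$$

If $|m|<\lambda$, then $\bar\theta_1=0$ for all large $n$, so $\mathbb P[\widehat J=J]\to0$. The same holds for $\widehat J_2$.

*The second inequality in (6).* Take $f(t)=C\sum_jt_j$, and let $K$ be $\varepsilon$ times the uniform kernel, with $0<\varepsilon\le1$. The same $M_K$ remains valid, and $m=\varepsilon Ch/3<\lambda$ for small $\varepsilon$.

*The third inequality in (6).* Take the uniform kernel and, for $0\le a\le1$,

$$f(t)=C\sum_jt_j-a\sin(t_1/h)\Big(\sum_jt_j\sin(t_j/h)\Big)^2.$$

Assumptions 5 and 6 hold, and $f(0)=0$. We have $m=Ch/3-ah^2Q$, where

$$Q=\int K(u)\,u_1\sin u_1\Big(\sum_ju_j\sin u_j\Big)^2du\ \ge\ (d-1)^2\Big(\int_0^1y\sin y\,dy\Big)^3.$$

Thus $hQ$ grows at least like $d$, while $C$ grows like $\sqrt d$. For large $d$, some $a\in[0,1]$ gives $m=0$.

*The last term in Theorem 2.* Take $d=1$, $\beta=3$, $f(t)=Ct+t^4$, $f_{max}=1$ and $h=n^{-1/6}$, so that $nh^{d+2}=\sqrt n$. For large $n$, no $X_i$ falls in $[-h,h]$ with probability $(1-2h)^n\ge\exp(-3n^{5/6})$. On this event no variable is selected, and $\widehat f(0)$ is the projected sample mean. Conditionally on the event, it converges in probability to $1/80\neq f(0)$. This rules out a tail bound $c_1\exp(-c_2n^{6/7}\delta^2)$.
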